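\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,indentfirst,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Noise-Tolerant Local Unitary Classification of Multipartite States in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that compares two arbitrary $N$-partite states of bounded local dimension up to local unitaries. It returns local unitaries whose error is at most $N^C$ times the least possible one, where $C$ depends only on the local dimension, plus any prescribed additive error. The running time is polynomial in the number of amplitudes and in the number of bits of accuracy. Nothing is assumed about the high order singular values or their gaps, and the states may be mixed. We also show that making the factor arbitrarily close to one would yield a subexponential algorithm for approximate Max-Cut.
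\end{abstract}

Multipartite entanglement is a resource for communication and computation, and a basic question is when two states supply the same resource. Two pure states can be converted into each other with certainty by local operations and classical communication exactly when they differ by local unitary (LU) operators \cite{Bennett}. A state prepared in a laboratory or obtained numerically is, however, never known exactly. What one needs then is the distance between two LU classes, or equivalently the LU-optimized fidelity \cite{Gunn}, together with local unitaries that nearly attain it.

For two parties this is settled by the Schmidt decomposition. Kraus gave a test of exact equivalence for $N$ qubits \cite{Kraus}. Liu, Li, Li and Qiao \cite{Liu} treated higher dimensions by the high order singular value decomposition (HOSVD) \cite{HOSVD}. Their scheme reduces a state to a core tensor, unique up to a block-diagonal local symmetry, and leaves the remaining equations to relinearization, with no bound on the running time. It was refined in Refs.~\cite{LiQiao,Wang,Oeding}. For graph states, a polynomial-time test has recently been found \cite{Zhang}. All of these concern exact equivalence.

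Less is known about the distance. Chizewer, Everett, Mithal and Qiao \cite{Chizewer} turned the HOSVD into a polynomial-time approximate test for three parties, provided that one tensor is random. B\"urgisser, Do\u{g}an, Makam, Walter and Wigderson \cite{Burgisser} studied worst-case orbit distances for commutative groups and related them to the closest vector problem. For arbitrary states with $D$ amplitudes and bounded local dimension, general real algebraic methods \cite{BPR} take time $N^{O(N)}=D^{O(\log\log D)}$. We know of no earlier algorithm that runs in time polynomial in $D$ and has a worst-case multiplicative guarantee. For unbounded local dimension, even exact equivalence is at least as hard as graph isomorphism \cite{Chen}.

In this work we give such an algorithm, with a factor that is only polylogarithmic in $D$. The procedure is as follows. By repeatedly tracing out half of the parties, we concentrate the information about a local rotation on a few parties. This information either confines the rotation to a smaller group or ties it to the rotation of another party. The resulting conditions are imposed in an order that keeps their errors from compounding. After a bounded number of passes only phases remain, and these are found with lattices of rank $O(N)$.

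Let there be $N\ge2$ parties of dimensions $2\le d_n\le d$, so that $D=d_1\cdots d_N$ lies between $2^N$ and $d^N$. The LU distance of two tensors is
\begin{equation}
\Delta(\psi,\phi)=\min_{U^{(1)},\dots,U^{(N)}}
\big\|(U^{(1)}\otimes\cdots\otimes U^{(N)})\psi-\phi\big\| .
\end{equation}

\begin{theorem}\label{main}
For every $d$ there are a constant $C$ and a deterministic algorithm with the following property. Given $\varepsilon\in(0,1)$ and tensors $\psi,\phi$ of norm at most one with rational real and imaginary parts, it returns local unitaries such that
\begin{equation}
\big\|(U^{(1)}\otimes\cdots\otimes U^{(N)})\psi-\phi\big\|\le N^C\Delta(\psi,\phi)+\varepsilon .
\end{equation}
Its running time is polynomial in $D$, $\log(1/\varepsilon)$ and the length of the input. The same holds for density matrices and the Bures distance.
\end{theorem}

Core tensors cannot give such a bound. As an example, perturb $(|000\rangle+|111\rangle)/\sqrt2$ once by $t|000\rangle$ and once by $t|100\rangle$, with small $t>0$. Both states have nondegenerate singular values, so their residual symmetries are diagonal. As $t\to0$, the first core tensor tends to one with two entries of modulus $1/\sqrt2$, and the second to one with four entries of modulus $1/2$. The cores stay apart although $\Delta\to0$.

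We shall prove the theorem for a class of groups that is preserved by our reductions. Throughout, $c$ denotes a positive constant that depends only on $d$ and may change from line to line. Time bounds suppress factors polynomial in the number of bits. An \emph{instance} consists of a group
\begin{equation}
H=T\times S_1\times\cdots\times S_m,\qquad T=(\mathbb R/\Z)^p,\qquad \dim H\le d^2N,
\end{equation}
acting unitarily on $N$ spaces $\mathcal H_n$ of dimension at most $d$, two vectors $\psi,\phi\in\mathcal H=\bigotimes_n\mathcal H_n$, and a number $\delta>0$. It is promised that
\begin{equation}
\|g^*\psi-\phi\|\le\delta\quad\text{for some }g^*\in H .
\end{equation}
Each $S_a$ is a compact simply connected simple Lie group that acts nontrivially on some $\mathcal H_n$. The weights of $T$ on each $\mathcal H_n$ have entries bounded by $c$. The goal is to find $g\in H$ with $\|g\psi-\phi\|\le N^c\delta$. Initially $T=U(1)^N$ and $S_n=SU(d_n)$.

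Only finitely many simple groups can occur. We give each the bi-invariant metric of its Killing form, so that isomorphisms are isometries, and write $|x|$ for the distance from $x$ to the identity. A representation has \emph{degree} at most $L$ if every Lie algebra element $X$ acts with norm at most $L|X|$. At most $d$ factors act nontrivially on each $\mathcal H_n$. Hence $m\le dN$, and the degrees $L_a$ of the factors on $\mathcal H$ satisfy $\sum_aL_a\le cN$.

For a simple group $F$ acting with degree at most $L$, let $P_F$ project onto the invariant vectors, and put $s_F(v)=\|v-P_Fv\|$. Then
\begin{equation}\label{basic}
s_F(v)\le\max_{x\in F}\|xv-v\|\le2s_F(v),\qquad \|xv-v\|\le L|x|\,s_F(v).
\end{equation}
The Casimir operator gives $\sum_k\|X_kv\|^2\ge c_1s_F(v)^2$ for an orthonormal basis $X_k$ of the Lie algebra $\mathfrak f$, with a constant $c_1>0$. By Weyl's formula, an irreducible representation of degree at most $L$ has dimension at most $(1+L)^c$.

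The first step concentrates the information about a subgroup. It combines the complementarity behind the cleaning lemma for quantum codes \cite{Bravyi} with the exchange of variables for degree that is familiar from sieve algorithms \cite{Alagic}. We write $S_I=\prod_{a\in I}S_a$.

\begin{proposition}\label{local}
Let $|I|\le\sqrt{dN}$ and let $F$ be a simple subgroup of $S_I$. In time $2^{O(N)}$ one can construct a factor $b\notin I$ (possibly absent), a representation of $S_I\times S_b$ of dimension $2^{O(N)}$ and degree at most $N^c$, and a map $\Phi$ from $\mathcal H$ to this representation, such that for all $g\in H$ and $v,w\in\mathcal H$,
\begin{gather}
\Phi(gv)=(g_I,g_b)\Phi(v),\qquad \|\Phi(v)-\Phi(w)\|\le N^c\|v-w\|,\\
s_F(\Phi(\psi))\ge N^{-c}s_F(\psi).
\end{gather}
\end{proposition}

Proof: Let $v$ lie in a representation of $T\times S_I\times S_J$, with $J$ disjoint from $I$. Split $J$ into parts $A,B$ whose sizes differ by at most one. Fix an orthogonal decomposition of the representation into irreducible parts $R_I\otimes R_A\otimes R_B$, on each of which $T$ acts by a character. Regard the component $v_\alpha$ in the $\alpha$th part as a matrix with rows indexed by $R_I\otimes R_A$ and columns by $R_B$. Put
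\begin{equation}\label{root}
\Phi_A(v)=\bigoplus_\alpha(v_\alpha v_\alpha^\dagger)^{1/2},
\end{equation}
and define $\Phi_B$ with $A$ and $B$ exchanged. The map $\Phi_A$ is covariant, with $S_I\times S_A$ acting by conjugation and $T\times S_B$ trivially. For matrices $M,M'$ of equal size we have, in the Frobenius norm,
\begin{equation}\label{AY}
\min_{Z\ \mathrm{unitary}}\|MZ-M'\|\le\|(MM^\dagger)^{1/2}-(M'M'^\dagger)^{1/2}\|\le\sqrt2\,\|M-M'\| .
\end{equation}
The second inequality is that of Araki and Yamagami \cite{Araki}. The first holds because $\max_Z\mathrm{Re}\,\mathrm{Tr}(M'^\dagger MZ)$ is the trace norm of the product of the two square roots, which is at least its trace. Thus $\Phi_A$ is $\sqrt2$-Lipschitz.

Let $x,x'\in F$. By Eqs.~(\ref{basic}) and (\ref{AY}), there is a unitary $Z_B$, acting in each part on $R_B$ alone, with $\|xZ_Bv-v\|\le2s_F(\Phi_A(v))$. Likewise $\|x'Z_Av-v\|\le2s_F(\Phi_B(v))$ for some $Z_A$. Since $Z_A$ and $Z_B$ commute with each other and with $F$, the group commutator of $xZ_B$ and $x'Z_A$ is $[x,x']=xx'x^{-1}x'^{-1}$. Every element of a compact connected semisimple Lie group is a commutator \cite{Goto}, so
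\begin{equation}\label{half}
s_F(v)\le4s_F(\Phi_A(v))+4s_F(\Phi_B(v)).
\end{equation}

Start with $v=\psi$ and with $J$ the complement of $I$. Keep the half with the larger value of $s_F$, and repeat, for $R=\lceil\log_2dN\rceil$ steps in all. At most one factor outside $I$ survives. The composite map $\Phi$ is $2^{R/2}$-Lipschitz, loses at most a factor $8^R$ in $s_F$, and multiplies degrees by at most $2^R$.

It remains to bound the dimension. At step $r=0,\dots,R-1$, each half has at most $k_r=dN/2^r$ factors, of total degree at most $2^rcN$. The inequality of arithmetic and geometric means, and the monotonicity of $(1+K/k)^k$ in $k$, give
\[
\dim R_A\le(1+2^rcN/k_r)^{ck_r}=2^{O((r+1)N/2^r)} .
\]
Also $\dim R_I\le N^{O(\sqrt N)}$. The step multiplies the total dimension by at most the largest $\dim(R_I\otimes R_A)$. The product of these bounds over $r$ is $2^{O(N)}$. QED.

Next we turn approximate symmetries into exact subgroups. For a fixed representation this is a standard consequence of the tubular neighborhood theorem.

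\begin{proposition}\label{slice}
Let $W$ be a finite-dimensional orthogonal representation of a compact Lie group $G$ with a bi-invariant metric. There are constants $\eta,c>0$ and a finite list of subgroups, each the identity component of the stabilizer of a unit vector, with the following property. For every unit vector $u$, some conjugate $K$ of a member of the list satisfies
\[
\dist(g,K)\le c\|gu-u\|\quad\text{whenever }|g|\le\eta .
\]
\end{proposition}

Proof: Let $u_0$ be a unit vector with stabilizer $G_0$. Its orbit is a compact embedded copy of $G/G_0$, so $\dist(g,G_0)\le c\|gu_0-u_0\|$. On a small invariant neighborhood of the orbit, the nearest point map $\pi$ is covariant and Lipschitz. If $u$ is in this neighborhood and $\pi(u)=hu_0$, then
\[
\dist(g,hG_0h^{-1})\le c\|\pi(gu)-\pi(u)\|\le c\|gu-u\| .
\]
Finitely many such neighborhoods cover the unit sphere. For $|g|\le\eta$, a nearest point of $hG_0h^{-1}$ to $g$ is within $2\eta$ of the identity. It lies in the identity component if $\eta$ is small. QED.

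We apply this to $S_j\times S_b$ acting on $\mathrm{Hom}(\mathfrak s_b,\mathfrak s_j)$, and to a simple group $F$ acting on $W_F=\mathfrak f\oplus\mathrm{Sym}^2_0\mathfrak f$. Here $\mathrm{Sym}^2_0$ denotes the traceless symmetric forms, so $W_F$ has no nonzero invariant vector. The subgroups obtained, their projections to single factors and the trivial group form a finite \emph{table} that depends only on $d$. Fix one $\eta$ that serves in all these cases. We take it so small that in every simple factor
\begin{equation}\label{comm}
\tfrac12|\Ad_xZ-Z|\le\big|[x,e^Z]\big|\le\tfrac12|Z|\qquad\text{for }|x|,|Z|\le\eta .
\end{equation}

The representation in Proposition~\ref{local} is not fixed, since its degree grows with $N$. The following result replaces it by $W_F$. Its last step is a quantitative form of the commutator argument of Bieberbach and Frobenius for Jordan's theorem \cite{Curtis}.

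\begin{proposition}\label{jordan}
Let $F$ and $S$ be simple factors, where $S$ may be trivial, and let $L\ge2$. There is $\kappa\ge L^{-c}$ with the following property. Let $v$ lie in a representation of $F\times S$ of degree at most $L$, let $s=s_F(v)>0$, and suppose that
\begin{equation}\label{decouple}
\|(X+Y)v\|\ge\|Xv\|-\kappa s(|X|+|Y|)\qquad(X\in\mathfrak f,\ Y\in\mathfrak s).
\end{equation}
Then for every $\epsilon>0$ there is a unit vector $u\in W_F$ such that $\|xu-u\|\le L^c\epsilon/s$ whenever $|x|\le\eta$ and $\|(x,y)v-v\|\le\epsilon$ for some $y\in S$.
\end{proposition}

Proof: Rescale so that $s=1$. The form $\Gamma(X,X')=\mathrm{Re}\langle Xv|X'v\rangle$ on $\mathfrak f$ depends only on the unit vector $v-P_Fv$, and its trace is at least $c_1$. An element $(x,y)$ that moves $v$ by at most $\epsilon$ also moves $v-P_Fv$ by at most $\epsilon$. Hence $\|x\Gamma-\Gamma\|\le cL^2\epsilon$. If the traceless part of $\Gamma$ has norm at least $c_1/(2\dim\mathfrak f)$, we normalize it and take it as $u$. Otherwise $\|Xv\|\ge c_2|X|$ for a constant $c_2>0$, which we now assume.

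Put $\ell(x)=\min_y\|(x,y)v-v\|$, so that $\ell(xx')\le\ell(x)+\ell(x')$ and $\ell(x^{-1})=\ell(x)$. By the pigeonhole principle there is $M\le L^c$ such that every $z\in S$ has $|z^k|\le1/(2L)$ for some $1\le k\le M$. Set $\vartheta=1/(2LM)$ and $\kappa=c_2/(8M)$. We claim that
\begin{equation}\label{gap}
\ell(x)\ge c_2|x|/4\qquad\text{for }|x|\le\vartheta .
\end{equation}
Indeed, let $x=e^X$ with $0<|X|=|x|\le\vartheta$, and let $y$ attain $\ell(x)$. Put $r=\lfloor\vartheta/|x|\rfloor$, and choose $k$ for $z=y^r$. Then $(x,y)^{rk}=e^{X'+Y'}$, where $X'=rkX$, $\vartheta/2\le|X'|\le1/(2L)$ and $|Y'|\le1/(2L)$. The operator $X'+Y'$ has norm at most one, and $|e^{it}-1|\ge|t|/2$ for $|t|\le1$. Therefore
\[
rk\,\ell(x)\ge\tfrac12\|(X'+Y')v\|\ge\tfrac12\big(c_2|X'|-\kappa/L\big)\ge\tfrac14c_2|X'| ,
\]
which is Eq.~(\ref{gap}).

Let $\mathcal X=\{x:|x|\le\eta,\ \ell(x)\le\epsilon\}$. If all its elements have $|x|\le\vartheta$, then $|x|\le c\epsilon$ by Eq.~(\ref{gap}), and any $u$ will do. Otherwise take $z_0\in\mathcal X$ with $|z_0|>\vartheta$. As long as some $x\in\mathcal X$ has $|[x,z_k]|>\vartheta$, put $z_{k+1}=[x,z_k]$. Equation~(\ref{comm}) gives $|z_k|\le2^{-k}\eta$, and induction gives $\ell(z_k)\le(3\cdot2^k-2)\epsilon$. The sequence therefore stops at some $z_k=e^Z$, with $|Z|=|z_k|>\vartheta$ and $2^k\le\eta/\vartheta$. For every $x\in\mathcal X$ we can now apply Eq.~(\ref{gap}) to $[x,z_k]$, and we obtain $|[x,z_k]|\le c\epsilon/\vartheta$. By Eq.~(\ref{comm}), the vector $u=Z/|Z|$ satisfies $\|xu-u\|\le c\epsilon/\vartheta^2$. QED.

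We now describe one \emph{pass} of the algorithm. Cover each $S_a$ by a bounded number of balls of radius $\eta/4$. Try all $2^{O(N)}$ choices $h=(h_a)$ of centers, replacing $\phi$ by $h^{-1}\phi$. For one of these choices we may assume
\begin{equation}\label{box}
|g^*_a|\le\eta/4\quad\text{for all }a ,
\end{equation}
and this is the choice that we analyze. Call the simple factors of largest dimension the \emph{top} factors. The pass produces conditions of two kinds on them:
\begin{itemize}
\item a \emph{link} $g_j=hf(g_b)$, where $h\in S_j$ and $f:S_b\to S_j$ is an isomorphism;
\item a \emph{restriction} $g_j\in hKh'$, where $K$ is a proper connected subgroup of $S_j$ from the table.
\end{itemize}
We say that $g^*$ satisfies a condition within $e$ if $g^*_j$ is within distance $e$ of $hf(g^*_b)$, or of $hKh'$, respectively. Maps of the form $y\mapsto hf(y)$ are isometries, and they are closed under composition and inversion.

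The top factors are partitioned into \emph{clusters}, which are initially singletons. A cluster $I$ carries a tree of links and a distinguished member $a$, its \emph{anchor}. The tuples obeying its links form a coset $h_IF_I$, where
\[
F_I=\{(f_j(x))_{j\in I}:x\in S_a\},\qquad f_a=\mathrm{id},\qquad (h_I)_a=1 .
\]
We identify $F_I$ with $S_a$ and put $\sigma_I=\delta+s_{F_I}(\psi)$. A cluster is \emph{closed} if it carries a restriction, \emph{large} if it is not closed and $|I|>\sqrt{dN}$, and \emph{open} otherwise.

At each step we select the open cluster $I$ with the largest $\sigma_I$ and produce one condition. It may be a restriction on a member of $I$, which then becomes the anchor. Or it may be a link from a member of $I$ to a top factor outside $I$. In that case $I$ is absorbed by the cluster of that factor, which keeps its anchor and any restriction it has. Each step lowers the number of open clusters, so the pass ends after at most $m$ steps.

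Let $\sigma_t$ be the value selected at step $t$. The cluster $I$ selected at step $t$ is a union of clusters $I'$ that were open at any given earlier step $r$, and $F_I\subset\prod F_{I'}$. Hence $s_{F_I}(\psi)\le\sum s_{F_{I'}}(\psi)$, and
\begin{equation}\label{order}
\sigma_t\le m\,\sigma_r\qquad(r\le t).
\end{equation}
This ordering lets us impose all the conditions together.

\begin{proposition}\label{glue}
Take any collection of clusters present at some stage, and let $\Lambda\ge1$. Suppose that $g^*$ satisfies each of their conditions within $\Lambda\delta/\sigma_r$, where $r$ is the step that produced it. Then some $\tilde g\in H$ obeys these conditions exactly and has $\|\tilde g\psi-\phi\|\le N^c\Lambda\delta$. It agrees with $g^*$ outside these clusters and at the anchors of those that are not closed.
\end{proposition}

Proof: Consider only the steps that built these clusters. After step $t$, define $g^{(t)}$ as follows. At the anchor of each current cluster take the coordinate of $g^*$, or a nearest point of the restriction if there is one. Determine the other coordinates of the cluster by its links, and leave the remaining coordinates equal to those of $g^*$. Following a path in the tree from the anchor shows that each coordinate of $g^{(t)}$ is within
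\[
\epsilon_t=\sum_{r\le t}\Lambda\delta/\sigma_r\le m^2\Lambda\delta/\sigma_t
\]
of the corresponding coordinate of $g^*$. The inequality follows from Eq.~(\ref{order}).

Step $t$ changes only the coordinates in the selected cluster $I$, and the old and new tuples both lie in $h_IF_I$. Thus $g^{(t)}=g^{(t-1)}x$ with $x\in F_I$ and $|x|\le2\epsilon_t$. The group $F_I$ has degree at most $cN$, so Eq.~(\ref{basic}) gives
\[
\|g^{(t)}\psi-g^{(t-1)}\psi\|\le cN\epsilon_t\sigma_t\le cNm^2\Lambda\delta .
\]
Summing over at most $m$ steps proves the claim. QED.

\begin{proposition}\label{step}
There are $\Lambda_1\le\Lambda_2\le N^c$, independent of the step, such that under Eq.~(\ref{box}) each step can be performed in time $2^{O(N)}$. It yields a link that $g^*$ satisfies within $\Lambda_1\delta/\sigma_I$, or a restriction that $g^*$ satisfies within $\Lambda_2\delta/\sigma_I$.
\end{proposition}

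Proof: Write $F=F_I$. If $s_F(\psi)\le\delta$, then $\sigma_I\le2\delta$, and the restriction $g_a=1$ at the anchor suffices. Otherwise apply Proposition~\ref{local} and put $v=\Phi(\psi)$, $w=\Phi(\phi)$. Then
\[
s=s_F(v)\ge N^{-c}\sigma_I,\qquad\|(g_I^*,g_b^*)v-w\|\le N^c\delta .
\]
Let $L\le N^c$ bound the degrees of $F$ and $S_b$, and take $\kappa$ from Proposition~\ref{jordan}.

Let $A_v$ be the real linear map $Z\mapsto Zv$ on $\mathfrak s_I\oplus\mathfrak s_b$, and define
\begin{equation}
Q(v)=(A_v^{\mathrm T}A_v)^{1/2}.
\end{equation}
We have $|Q(v)Z|=\|Zv\|$ and $Q(gv)=\Ad_gQ(v)\Ad_g^{-1}$. By Eq.~(\ref{AY}), $Q$ is $N^c$-Lipschitz. Denote its block from $\mathfrak s_b$ to $\mathfrak s_j$ by $Q_{jb}$.

First, suppose that $\|Q_{jb}(v)\|\ge\kappa s/(2dN)$ for some $j\in I$. Consider the set $\mathcal S$ of pairs $(g_j,g_b)$ with $|g_j|,|g_b|\le\eta/4$ and
\[
\|\Ad_{g_j}Q_{jb}(v)\Ad_{g_b}^{-1}-Q_{jb}(w)\|\le N^c\delta .
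\]
It contains $(g_j^*,g_b^*)$. For $z,z'\in\mathcal S$, the element $z^{-1}z'$ has size at most $\eta$ and moves the unit vector $Q_{jb}(v)/\|Q_{jb}(v)\|$ by at most $N^c\delta/\sigma_I$. By Proposition~\ref{slice}, all of $\mathcal S$ lies within $N^c\delta/\sigma_I$ of a set $hKh'$. Here $K\subset S_j\times S_b$ belongs to the table and fixes a nonzero element of $\mathrm{Hom}(\mathfrak s_b,\mathfrak s_j)$. Finding such $h,K,h'$ is a problem in a bounded number of real variables; its solution is described below.

If the projection of $K$ to $S_j$ is proper, we have a restriction. Otherwise $\mathfrak k\cap\mathfrak s_j$ is an ideal of $\mathfrak s_j$. It is zero, because $S_j$ fixes no nonzero element of $\mathrm{Hom}(\mathfrak s_b,\mathfrak s_j)$. Thus $\mathfrak k$ embeds in $\mathfrak s_b$, and
\[
\dim\mathfrak s_j\le\dim\mathfrak k\le\dim\mathfrak s_b\le\dim\mathfrak s_j ,
\]
the last inequality because $j$ is a top factor. So $b$ is a top factor and $\mathfrak k$ is the graph of an isomorphism. By simple connectedness, $hKh'$ is the set defined by a link. This case has used nothing about the accuracy of earlier conditions, and it fixes $\Lambda_1\le N^c$.

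Second, suppose that all these blocks are smaller, or that $b$ is absent. Write $Q(v)=Q_0+Q_1$, where $Q_1$ consists of the blocks between $\mathfrak s_I$ and $\mathfrak s_b$. Its operator norm is at most $\sqrt{|I|}\,\kappa s/(2dN)$. An element $X\in\mathfrak f$ has length $\sqrt{|I|}\,|X|$ in $\mathfrak s_I$, and $|Q_0(X+Y)|\ge|Q_0X|$ for $Y\in\mathfrak s_b$. Hence
\[
\|(X+Y)v\|\ge\|Xv\|-2\|Q_1\|_{\rm op}\big(\sqrt{|I|}\,|X|+|Y|\big),
\]
and Eq.~(\ref{decouple}) holds.

The open cluster $I$ contains only links, all obtained in the first case. Apply Proposition~\ref{glue} to $I$ with $\Lambda=\Lambda_1$, and then apply $\Phi$. This shows that $g_a^*$ belongs to
\[
\mathcal S=\{x\in F:\ |x|\le\eta/4,\ \|(x,y)v-h_I^{-1}w\|\le\epsilon\text{ for some }y\in S_b\},
\]
where $\epsilon=N^c\Lambda_1\delta$. For $x,x'\in\mathcal S$, Proposition~\ref{jordan} applies to $x^{-1}x'$ with $2\epsilon$. Together with Proposition~\ref{slice}, it places $\mathcal S$ within $N^c\Lambda_1\delta/\sigma_I$ of a set $hKh'$. The group $K$ is proper, since $W_F$ has no invariant unit vector. We find such a set as before and obtain a restriction. This fixes $\Lambda_2$. QED.

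Passes will remove all the simple factors, so it remains to treat a torus. As in Ref.~\cite{Burgisser}, this leads to a closest vector problem, but its rank may be exponential in $N$. We reduce the rank to $O(N)$ by the pigeonhole argument of Siegel's lemma and by a packing of spanning sets. The latter idea is taken from graph and code sparsification \cite{Nagamochi,Khanna}.

\begin{proposition}\label{torus}
An instance with $H=T$ can be solved with error $N^c\delta$ in time $2^{O(N)}$.
\end{proposition}

Proof: Decompose $\psi$ and $\phi$ according to the weights $x\in\Z^p$, whose entries are bounded by an integer $L\le cN$. Write $\langle\phi_x|\psi_x\rangle=w_x^2e^{-2\pi i\alpha_x}$ with $w_x\ge0$. For $\theta\in T$,
\begin{equation}
\|\theta\psi-\phi\|^2=\sum_x\big(\|\psi_x\|^2+\|\phi_x\|^2-2w_x^2\big)+4\sum_xw_x^2\sin^2\pi(x\cdot\theta-\alpha_x).
\end{equation}
Both sums are nonnegative. Let $\|t\|_\Z$ be the distance from $t$ to $\Z$, and put $\mathcal E(\theta)=\sum_xw_x^2\|x\cdot\theta-\alpha_x\|_\Z^2$. The promise gives $\mathcal E(\theta^*)\le\delta^2$, and it suffices to achieve $\mathcal E(\theta)\le N^c\delta^2$. We omit the terms with $x=0$ or $w_x=0$. We shall use the theorem of Micciancio and Voulgaris \cite{MV} that shortest and closest vectors in a rational lattice of rank $r$ can be found deterministically in time $2^{O(r)}$.

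Consider a list $x_1,\dots,x_q$ of weights with $q\le N^c$. Among the combinations of any $2p$ of them with coefficients in $\{0,\dots,4pL\}$, two coincide, since $(4pL+1)^{2p}>(16p^2L^2+1)^p$. A shortest nonzero integer relation among these $2p$ weights therefore has $\ell_1$ norm at most $M=8p^2L$. Find it, set aside a weight that occurs in it, and repeat. This gives linearly independent relations $\nu^1,\dots,\nu^r\in\Z^q$ of $\ell_1$ norm at most $M$, with $q-r<2p$. They allow two tasks to be done in time $2^{O(N)}$.

(i) \emph{Given a further weight $x$, either write it as an integer combination of the list with coefficients of $\ell_1$ norm at most $q(M+1)$, or certify that it is not a combination with coefficients $0,\pm1$.} The integer coefficient vectors representing $x$, if any exist, form a lattice coset. Project it orthogonally along the span of the $\nu^i$. The result has rank less than $2p$, so we can find its point of least norm. If that norm exceeds $\sqrt q$, we have the certificate. Otherwise lift the point, and subtract an integer combination of the $\nu^i$ so that its coordinates along them are at most $1/2$ in absolute value. The lift then has $\ell_1$ norm at most $q+rM/2$.

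(ii) \emph{Given $e_j>0$ with $\|x_j\cdot\theta^*-\alpha_{x_j}\|_\Z\le e_j$ for all $j$, find $\theta$ that satisfies these inequalities with $N^ce_j$ in place of $e_j$.} Discard the indices with $e_j\ge1/(2M)$, for which there is nothing to do, and compute the relations for the remaining list. Let $k_j^*$ be the integer nearest to $x_j\cdot\theta^*-\alpha_{x_j}$. Then $\nu^i\cdot k^*$ is the integer nearest to $-\sum_j\nu^i_j\alpha_{x_j}$. So $k^*$ lies in a known coset of a lattice of rank less than $2p$. Minimize
\[
\sum_j(x_j\cdot\theta-\alpha_{x_j}-k_j)^2/e_j^2
\]
over $k$ in this coset and $\theta\in\mathbb R^p$. After $\theta$ is eliminated by orthogonal projection, this is a closest vector problem of rank less than $2p$. Its value is at most $q$, which proves (ii).

Now scan all the weights in order of decreasing $w_x$. Apply (i) to each weight and the current set $B_1$, initially empty, and add the weight to $B_1$ if the certificate is returned. Build $B_2$ in the same way from the weights left over, and continue until none remain. The subset sums of each $B_i$ are distinct. Hence $2^{|B_i|}\le(2|B_i|L+1)^p$, and $|B_i|\le N^c$. If $i<j$, every $x\in B_j$ is an integer combination of weights $y\in B_i$ with $w_y\ge w_x$, and the coefficients have $\ell_1$ norm at most $N^c$.

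Let level $k$ consist of the sets $B_i$ with $2^k\le i<2^{k+1}$, padded with empty sets if necessary. The levels are $k=0,\dots,K$ with $K=O(N)$. For $z\in\{0,\dots,2^K-1\}$, select $i_k=2^k+(z\bmod2^k)$ in each level. The average over $z$ of
\[
\sum_k2^k\sum_{y\in B_{i_k}}w_y^2\|y\cdot\theta^*-\alpha_y\|_\Z^2
\]
is $\mathcal E(\theta^*)$. So for some $z$ the hypothesis of (ii) holds for the list $\bigcup_kB_{i_k}$, with tolerance $2^{-k/2}\delta/w_y$ for $y\in B_{i_k}$. We try every $z$.

For the right $z$, the output of (ii) satisfies
\[
w_x\|x\cdot(\theta-\theta^*)\|_\Z\le N^c2^{-k/2}\delta
\]
for $x\in B_{i_k}$. By the combination property, a bound of the same form holds for every $x$ in level $k+1$. That level has at most $2^{k+1}N^c$ weights, and level $0$ is $B_{i_0}$ itself. Summing over the levels gives $\sum_xw_x^2\|x\cdot(\theta-\theta^*)\|_\Z^2\le N^c\delta^2$. Hence $\mathcal E(\theta)\le N^c\delta^2$. QED.

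Proof of Theorem~\ref{main}: At the end of a pass every cluster is closed or large. The elements obeying all the conditions form a set $h\,\iota(H')h'$, where $\iota:H'\to H$ is a homomorphism. The group $H'$ is obtained by replacing each large cluster by one simple factor, and each closed cluster by a finite cover of its subgroup $K$. This cover is a product of a torus and simply connected simple groups of smaller dimension than the top factors. The new torus weights are bounded, because only finitely many subgroups and representations of dimension at most $d$ occur. By Propositions~\ref{glue} and \ref{step}, $(H',h'\psi,h^{-1}\phi,N^c\delta)$ is again an instance, and a solution of it gives a solution of the old one.

There are fewer than $\sqrt{dN}$ large clusters. If there are any, they supply all the top factors of the next pass, in which no cluster can become large. Thus two passes lower the top dimension, and at most $2d^2$ passes lead to a torus. In total there are $2^{O(N)}$ branches, and $\delta$ is multiplied by at most $N^c$. Proposition~\ref{torus} then finishes each branch. A branch in which a search fails is abandoned.

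Run the algorithm for $\delta=2,1,1/2,\dots$, down to $\varepsilon N^{-c}$. Evaluate all the candidates and return the best. Some value of $\delta$ obeys the promise and is at most $2\Delta+\varepsilon N^{-c}$, which gives the stated error. Finally $2^{O(N)}=D^{O(1)}$.

We now specify the arithmetic. The table is fixed, and up to conjugation its entries can be written with algebraic numbers. Each group element chosen by the algorithm is taken to be the exponential of a vector with rational coordinates. The other quantities arise from these and from the input by matrix products, exponentials, square roots of positive matrices, and decompositions into weight spaces and irreducible parts. These decompositions need only spectral projections with known gaps and orthonormalization with pivoting. All quantities can thus be computed to $k$ bits in time polynomial in $D$ and $k$. Each comparison of sizes in a pass may be made up to a factor of two, at a scale no smaller than $\delta N^{-c}$; this changes only the constants. In Proposition~\ref{torus} we use rational approximations that change $\mathcal E$ by at most $\delta^2$, and rational tolerances.

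The searches in Proposition~\ref{step} ask, for each $K$ in the table, for $h,h'$ such that every point of $\mathcal S$ is near $hKh'$. Write all group elements, including those of $K$, in exponential coordinates on bounded balls. Measure distances in a fixed faithful representation, which changes them by bounded factors. Allowing a factor of two in the tolerances, we may replace the exponentials by Taylor polynomials of degree polynomial in $N$ and $\log(1/\delta)$, with rounded coefficients. This gives a formula of real algebra with a bounded number of variables. Quantifier elimination decides it, and finds a witness, in time polynomial in the degrees and bit lengths \cite{BPR}.

For density matrices $\rho,\rho'$, apply the algorithm to $\sqrt\rho$ and $\sqrt{\rho'}$. These are vectors in $\bigotimes_n\mathrm{End}(\mathbb C^{d_n})$ under conjugation, so they give an instance with $d^2$ in place of $d$. The Bures distance is $\min_Z\|\sqrt\rho Z-\sqrt{\rho'}\|$ over unitary $Z$. By Eq.~(\ref{AY}) it is within a factor $\sqrt2$ of $\|\sqrt\rho-\sqrt{\rho'}\|$. QED.

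We next give evidence that some loss in the approximation is unavoidable. The idea is to store about $\log N$ bits per phase. A similar compression is used for integer programs in Ref.~\cite{Knop}; ours uses the disjoint recovery sets of Ref.~\cite{Fazeli}.

\begin{proposition}\label{hard}
For $0<a<a'<1$ there is $\gamma>1$ with the following property. Let a loopless multigraph have $n$ vertices and $|E|=O(n)$ edges, and let its least number of uncut edges be either at most $a|E|$ or at least $a'|E|$. In time $2^{O(N)}$ one can construct two states of $N=O(n/\log n)$ qubits such that an approximation of $\Delta$ within a factor $\gamma$ decides between these cases.
\end{proposition}

Proof: Fix an even $B$ with $a+10^4/B^2<a'$. Choose a prime $q$ with $q^2(1+\lfloor\log_Bq\rfloor)\ge n$ and $q^2=O(n/\log n)$. Index $2q^2$ coordinates by the points and the nonvertical lines of the plane $\mathbb F_q^2$. For a point $P$ and $B^k\le q$, let $x_{P,k}$ be the indicator vector of $B^k$ such lines through $P$ and of all points other than $P$ on them.

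Given bits $\beta_{P,k}$, put $\xi_P=\sum_k\beta_{P,k}/(2B^k)$. Set $\theta_P=-\xi_P$ for each point and $\theta_l=\sum_{P\in l}\xi_P$ for each line. Then $x_{P,k}\cdot\theta=B^k\xi_P$, which is within $1/B$ of $\beta_{P,k}/2$ modulo one. Assign one of these vectors, $x_i$, to each vertex $i$, using no pair $(P,k)$ twice. The vectors $x_i$ are distinct and nonzero.

Take three blocks of phases $\theta^1,\theta^2,\theta^3$, so that $N=6q^2$. Put $y_i^r=x_i\cdot\theta^r$, orient the edges arbitrarily, and define
\[
\mathcal F(\theta)=\sum_{ij\in E}\cos^2\pi(y_i^1+y_j^2)+40\sum_i\deg(i)\sum_{r<t}\sin^2\pi(y_i^r+y_i^t).
\]
In the first case, encoding an optimal cut in all three blocks gives $\mathcal F\le(a+10^4/B^2)|E|$. Conversely, for any $\theta$ put $\zeta_i=\sum_{r<t}\|y_i^r+y_i^t\|_\Z$. For some bit $\beta_i$, the numbers $y_i^1$ and $y_i^2$ are within $\zeta_i/2$ and $3\zeta_i/2$ of $\beta_i/2$ modulo one. An edge left uncut by these bits contributes at least $1-45(\zeta_i^2+\zeta_j^2)$, and vertex $i$ contributes at least $53\deg(i)\zeta_i^2$. So $\mathcal F\ge a'|E|$ in the second case.

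Write $\mathcal F=\sum_xw_x^2\sin^2\pi(x\cdot\theta-\alpha_x)$, where the $x\in\{0,1\}^N$ are distinct strings of Hamming weight at least two. Put $R^2=\sum_xw_x^2=\Theta(|E|)$, and consider the vectors of equal norm
\[
\psi=|0\rangle+\tau\sum_xw_x|x\rangle,\qquad
\phi=|0\rangle+\tau\sum_xw_xe^{2\pi i\alpha_x}|x\rangle .
\]
The unitaries $t(\theta)=\bigotimes_k\mathrm{diag}(1,e^{2\pi i\theta_k})$ give $\Delta\le2\tau\sqrt{\min\mathcal F}$.

An optimal local unitary $U$ has $\|U|0\rangle-|0\rangle\|\le4\tau R$. For small $\tau R$, it is therefore the product of a phase $1+O(\tau R)$, one-qubit rotations whose squared angles sum to $O(\tau^2R^2)$, and some $t(\theta)$. Thus $\|U-t(\theta)\|_{\rm op}=O(\sqrt N\tau R)$, and the part of $U|0\rangle$ of Hamming weight at least two has norm $O(\tau^2R^2)$. Projecting $U\psi-\phi$ onto those weights gives
\[
\Delta\ge2\tau\sqrt{\min\mathcal F}-O(\sqrt N\tau^2R^2).
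\]
Take $\tau$ to be a small constant times $1/(\sqrt NR)$. The values of $\Delta$ in the two cases then differ by a constant factor, which survives normalization and rounding to $O(\log n)$ bits. QED.

An algorithm that is polynomial in $D$ for every factor above one would thus solve these Max-Cut problems in time $2^{O(n/\log n)}$. Through the linear-size reductions of Ref.~\cite{PY}, this would contradict the gap exponential time hypothesis \cite{Dinur}. A refutation of the exponential time hypothesis has recently been claimed, as noted in Ref.~\cite{Dhar}, so we assert only the reduction. Theorem~\ref{main} uses no hypothesis.

Last, we point out the relation to the HOSVD. In Eq.~(\ref{root}), take $I=\{n\}$ and $A$ empty. The result is the square root of the $n$th reduced state. Its eigenvalues are the singular values of the $n$th unfolding, and its stabilizer is the block-diagonal symmetry of Ref.~\cite{Liu}. When this matrix is nearly a multiple of the identity, the HOSVD says nothing stable about the $n$th rotation. Equation~(\ref{half}) shows that a fixed fraction of the sensitivity to that rotation nevertheless survives in one half of any bipartition of the other parties.

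In summary, for every fixed local dimension, the LU distance of arbitrary pure or mixed states can be approximated within a factor $N^C$, with explicit local unitaries, in time polynomial in the size of the state. The noise that can be tolerated is thus an inverse power of the number of parties, whatever the degeneracies. For exactly equivalent states the algorithm finds the local unitaries to any prescribed accuracy, although it does not certify that $\Delta$ is exactly zero. The exponents come from a compactness argument, and we have not estimated them. Their dependence on $d$, and the best factor attainable in polynomial time, remain open.

\end{document}
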